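\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\wt}{\widetilde}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Correlations between zeros and a fermionic determinant]
{Correlations between zeros and a fermionic determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bleher, Shiffman and Zelditch wrote the universal limit correlations between
zeros of random holomorphic sections as Berezin integrals. By a separate
combinatorial induction, they also evaluated the pair correlation in the point
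case. We obtain both theorems from one finite algebraic computation. First,
the Wick formula for fermionic linear forms produces a determinant, and a trace
identity shows that it equals their integrand. Then we observe that for two
points this determinant is a product of $2\times2$ determinants. Multiplying
out gives the pair correlation in every dimension and codimension.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the common zeros of $k$ independent Gaussian holomorphic
sections of $L^N$, where $L$ is a positive line bundle over a compact K\"ahler
manifold of dimension $m\ge k$. Let $K^N_{nk}$ be their $n$-point correlation
density. Bleher, Shiffman and Zelditch \cite{BSZ2} proved that, in normal
coordinates at a point $z_0$, the limit
$$
\wt K^\infty_{nkm}(z^1,\dots,z^n)=\lim_{N\to\infty}K^N_{1k}(z_0)^{-n}\,
K^N_{nk}\Big(z_0+\frac{z^1}{\sqrt N},\dots,z_0+\frac{z^n}{\sqrt N}\Big)
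$$
exists and is the same for all manifolds, bundles and base points. They
evaluated it in \cite{BSZ4}. Our purpose is to give a short common proof of
the two theorems of that paper.

The first theorem involves matrices $A$, $\La^\infty$, $\La$ with complex
entries, which are recalled in \S\ref{background}, and anti-commuting variables
$\eta^p_j,\bar\eta^p_j$. Throughout, $1\le p\le n$, $1\le j\le k$,
$1\le q\le m$, and likewise for primed indices. Upper indices of $A$, $\La$
and similar matrices label rows. We put
\begin{equation}\label{OmGa}
\Om^{pjq}_{p'j'q'}=\de^p_{p'}\de^q_{q'}\,\eta^{p'}_{j'}\bar\eta^p_j\,,\qquad
\om_{pp'}=\sum_j\bar\eta^{p'}_j\eta^p_j\,,\qquad
\Ga^{pq}_{p'q'}=(\La^\infty)^{pq}_{p'q'}\,\om_{pp'}\,.
\end{equation}
The Berezin integral $\int f\,d\eta$ is the coefficient of
$\prod_{p,j}\bar\eta^p_j\eta^p_j$ in $f$.

\begin{theo}\label{susy}
For distinct points $z^1,\dots,z^n\in\C^m$,
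$$
\wt K^\infty_{nkm}(z^1,\dots,z^n)
=c\int\frac{1}{\det[I+\La\Om]}\,d\eta
=c\int\det[I+\Ga]\,d\eta\,,\qquad
c=\frac{[(m-k)!]^n}{(m!)^n(\det A)^k}\,.
$$
\end{theo}

The first equality is \cite[Theorem~1.1]{BSZ4}. We reach it by way of the
second integral, whose integrand is an ordinary determinant of size $nm$.

For two points, the limit is a function $\kappa_{km}(r)$ of $r=|z^1-z^2|$
alone \cite{BSZ2}. We write
\begin{equation}\label{PQ}
v=e^{-r^2},\qquad P=1-\frac{r^2v}{1-v}\,,\qquad
Q=\sqrt v\,\Big(1-\frac{r^2}{1-v}\Big)\,.
\end{equation}
In this case the second integral can be done by hand.

\begin{cor}\label{pair}
For $1\le k\le m$,
$$
\kappa_{km}(r)=\frac{1}{m\binom mk(1-v)^k}\sum_{l=0}^k\binom{m-l}{k-l}
\Big[(m-l)P_l^2\,v^l+l\,Q^2v^{l-1}\Big]\,,
$$
where $P_l=\dfrac{m-k+(k-l)P}{m-l}$ for $l<m$, and $P_m=P$.
\end{cor}

The function $\kappa_{11}$ is due to Hannay \cite{Ha}. The cases $k=1,2,3$ were
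found in \cite{BSZ1}, \cite{BSZ2} and \cite{BSZ4} respectively, the last by
computer algebra. We know of no earlier appearance of the general sum. Setting
$k=m$, we recover the second theorem, \cite[Theorem~1.3]{BSZ4}.

\begin{theo}\label{point}
For all $m\ge1$,
\begin{equation}\label{closed}
\kappa_{mm}(r)=\frac{m(1-v^{m+1})(1-v)+(2m+2)(v^{m+1}-v)\,r^2+D\,r^4}
{m(1-v)^{m+2}}\,,
\end{equation}
where $D=v^{m+1}+v^m+\big((m+1)v+1\big)(v^m-v)/(v-1)$. Moreover,
\begin{equation}\label{small}
\kappa_{mm}(r)=\frac{m+1}4\,r^{4-2m}+O(r^{8-2m})\qquad\mbox{as }\ r\to0\,.
\end{equation}
\end{theo}

Like \cite{BSZ4}, we start from the Kac-Rice formula of \cite{BSZ2}, and we
take from \cite{BSZ4} the idea of representing its integrand by fermions. The
proof of the first theorem given there continues with a Gaussian integral
whose matrix is superhermitian. That step is justified by substituting
Grassmann elements into convergent power series with values in an $L^1$ space.
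The second theorem is then proved independently, using permanents, a
classification of permutations by their cycles, and an induction on $m$.

We use instead the fact that the Gaussian variables enter only through $nm$
\emph{odd} linear forms and their conjugates. The Wick formula for such forms
is a determinant, so the average is $\det[I+\Ga]$ at once. No question of
convergence arises, and the same determinant gives the second theorem without
an induction.

The tools are standard. Averages of Gaussian variables with values in an
exterior algebra are familiar from the Euler characteristic computations of
Adler and Taylor \cite[Ch.~12]{AT}. The trace identity in \S\ref{fermions} is
the usual duality between ordinary space and superspace \cite[\S3.4]{Gu}; it is
used in \cite{ACK}, for example, to shrink determinants in Wishart averages.
Exterior algebra enters pair correlations in another way in the work of
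Shiffman and Zelditch \cite{SZ}, who show that the pair correlation current in
codimension $k$ is the $k$-th exterior power of the one in codimension one.

\begin{rem}
The preprint version of \cite{BSZ4} normalizes the Berezin integral by
$\prod\eta^p_j\bar\eta^p_j$, which differs from our choice by $(-1)^{nk}$. This
has no effect on pair correlations. For odd $nk$ our sign is the one needed:
when $n=k=m=1$, we have $\wt K^\infty_{111}=c=1$ and the integrand is
$1+\bar\eta\eta$.
\end{rem}

\section{Background}\label{background}

We state here the Kac-Rice formula and the Wick formula. Given distinct points
$z^1,\dots,z^n\in\C^m$, define matrices of sizes $n\times n$, $n\times nm$ and
$nm\times nm$ by
\begin{equation}\label{ABC}
\begin{aligned}
A^p_{p'}&=\exp\big(z^p\cdot\bar z^{p'}-\tfrac12|z^p|^2-\tfrac12|z^{p'}|^2\big)\,,\\
B^p_{p'q'}&=(z^p_{q'}-z^{p'}_{q'})\,A^p_{p'}\,,\\
C^{pq}_{p'q'}&=\big(\de_{qq'}+(\bar z^{p'}_q-\bar z^p_q)
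(z^p_{q'}-z^{p'}_{q'})\big)A^p_{p'}\,.
\end{aligned}
\end{equation}
The matrices $A$ and
$$
\La^\infty=C-B^*A^{-1}B\,,\qquad
\La^{pjq}_{p'j'q'}=\de^j_{j'}(\La^\infty)^{pq}_{p'q'}
$$
are positive definite. Let $\xi=(\xi^p_{jq})$ be the centered complex Gaussian
vector with
$$
\E\big[\xi^p_{jq}\bar\xi^{p'}_{j'q'}\big]=\La^{pjq}_{p'j'q'}\,,\qquad
\E\big[\xi^p_{jq}\xi^{p'}_{j'q'}\big]=0\,,
$$
and regard $\xi^p=(\xi^p_{jq})_{j,q}$ as a $k\times m$ matrix. The scaled
Kac-Rice formula of \cite{BSZ2} reads
\begin{equation}\label{KR}
\wt K^\infty_{nkm}(z^1,\dots,z^n)=c\,G\,,\qquad
G=\E\prod_{p=1}^n\det(\xi^p\xi^{p*})\,,
\end{equation}
with $c$ as in Theorem~\ref{susy}. The problem solved in \cite{BSZ4}, and again
below, is to compute $G$.

The Wick formula (see \cite[Ch.~1]{Ja}) says that for any coordinates
$x_1,\dots,x_s$, $y_1,\dots,y_s$ of $\xi$,
\begin{equation}\label{wick}
\E\prod_{i=1}^s\bar y_ix_i
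=\sum_{\sigma}\prod_{i=1}^s\E\big[\bar y_{\sigma(i)}x_i\big]\,,
\end{equation}
where $\sigma$ runs over the permutations of $\{1,\dots,s\}$.

\section{Fermionic computation of the $n$-point correlations}\label{fermions}

We now prove Theorem~\ref{susy}. We work in the finite-dimensional exterior
algebra generated by the $\eta^p_j,\bar\eta^p_j$, where the bar is only a label
and $\E$ acts on coefficients. Even elements commute with everything. For odd
elements, the product $\prod_i\psi_i\phi_i$ is alternating in the $\psi_i$ and
also in the $\phi_i$. For each pair $\al=(p,q)$, put
$$
\theta_\al=\sum_j\xi^p_{jq}\,\eta^p_j\,,\qquad
\bar\theta_\al=\sum_j\bar\xi^p_{jq}\,\bar\eta^p_j\,,
\qquad\mbox{so that}\quad
\E\big[\bar\theta_{\al'}\theta_\al\big]=\Ga^\al_{\al'}\,.
$$
The theorem follows from \eqref{KR} and the three equalities
\begin{equation}\label{chain}
G=\int\E\prod_\al(1+\bar\theta_\al\theta_\al)\,d\eta
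=\int\det[I+\Ga]\,d\eta=\int\frac1{\det[I+\La\Om]}\,d\eta\,,
\end{equation}
which we verify in turn.

\smallskip
(i) A term of $\prod_\al(1+\bar\theta_\al\theta_\al)$ contributes to the
integral only if, for each $p$, it contains $\bar\theta_{pq}\theta_{pq}$ for
exactly $k$ values of $q$. For such a set $J$ of values, alternation gives
$$
\prod_{q\in J}\bar\theta_{pq}\theta_{pq}
=|\det\xi^p_J|^2\prod_j\bar\eta^p_j\eta^p_j\,,
$$
where $\xi^p_J$ consists of the columns in $J$. By the Cauchy-Binet formula,
$\sum_J|\det\xi^p_J|^2=\det(\xi^p\xi^{p*})$. This is the first equality.

\smallskip
(ii) Let $S$ be a set of pairs $\al$. Expand
$\prod_{\al\in S}\bar\theta_\al\theta_\al$ and apply \eqref{wick} to the
coefficients. In the term belonging to $\sigma$, permuting the $\bar\eta$'s to
match the $\bar\xi$'s introduces the factor $\sgn\sigma$. Hence
$$
\E\prod_{\al\in S}\bar\theta_\al\theta_\al
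=\sum_\sigma\sgn\sigma\prod_{\al\in S}
\E\big[\bar\theta_{\sigma(\al)}\theta_\al\big]
=\det\big(\Ga^\al_{\al'}\big)_{\al,\al'\in S}\,.
$$
The sum of these principal minors over all $S$ is $\det[I+\Ga]$.

\smallskip
(iii) By \eqref{OmGa}, we have $\La\Om=XY$ and $\Ga=YX$, where
$$
X^{pjq}_{p'q'}=-(\La^\infty)^{pq}_{p'q'}\,\bar\eta^{p'}_j\,,\qquad
Y^{pq}_{p'j'q'}=\de^p_{p'}\de^q_{q'}\,\eta^p_{j'}\,.
$$
Each term of $\tr(XY)^s$ is a product of $2s$ odd factors. Moving the first of
them to the end shows that $\tr(XY)^s=-\tr(YX)^s$ for all $s\ge1$. The formal
identity
$$
\det[I+Z]=\exp\sum_{s\ge1}\frac{(-1)^{s-1}}{s}\tr Z^s
$$
applies to $Z=XY$ and $Z=YX$, whose entries commute and are nilpotent. It gives
$\det[I+\La\Om]\det[I+\Ga]=1$. \qed

\subsection{Pair correlations}

We next deduce Corollary~\ref{pair}. As in \cite{BSZ4}, take
$z^1=(r,0,\dots,0)$ and $z^2=0$. By \eqref{ABC}, $C$ is a direct sum of
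$2\times2$ blocks $C_q$, and $B$ is a row of $2\times2$ blocks $B_q$. We have
$B_q=0$ and $C_q=A$ for $q\ge2$, while
$$
A=\begin{pmatrix}1&\sqrt v\\ \sqrt v&1\end{pmatrix},\quad
B_1=r\sqrt v\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
C_1=A-r^2\sqrt v\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Thus $\det A=1-v$ and $B_1^*A^{-1}B_1=\frac{r^2v}{1-v}A$, so that
\begin{equation}\label{blocks}
\La^\infty=\bigoplus_{q=1}^m\begin{pmatrix}a_q&b_q\\b_q&a_q\end{pmatrix},
\qquad (a_1,b_1)=(P,Q)\,,\quad (a_q,b_q)=(1,\sqrt v)\ \mbox{ for }q\ge2\,.
\end{equation}
Consequently
\begin{equation}\label{product}
\det[I+\Ga]=\prod_{q=1}^m
\Big[(1+a_q\om_{11})(1+a_q\om_{22})-b_q^2\,\om_{12}\om_{21}\Big]\,.
\end{equation}

Counting degrees in $\eta^1$ and in $\eta^2$, we see that the only monomials in
\eqref{product} with nonzero integral are those in the formula
\begin{equation}\label{count}
\int(\om_{11}\om_{22})^{k-l}(-\om_{12}\om_{21})^l\,d\eta
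=k!\,l!\,(k-l)!\qquad(0\le l\le k)\,.
\end{equation}
To check this value, expand each of the four powers by
$\om_{pp'}^s=s!\sum_{|T|=s}\prod_{j\in T}\bar\eta^{p'}_j\eta^p_j$. Every
generator must occur once. So $\om_{12}$ and $\om_{21}$ must use the same set
$T$, and $\om_{11}$ and $\om_{22}$ must use its complement. Since
$-\bar\eta^2_j\eta^1_j\bar\eta^1_j\eta^2_j
=\bar\eta^1_j\eta^1_j\bar\eta^2_j\eta^2_j$, each of the $\binom kl$ choices of
$T$ contributes $[l!\,(k-l)!]^2$, which proves \eqref{count}.

Now multiply out \eqref{product}, letting $J$ be the set of factors from which
the term with $b_q^2$ is taken. By \eqref{count},
\begin{equation}\label{subsets}
G=k!\sum_{l=0}^kl!\,(k-l)!\sum_{|J|=l}
e_{k-l}(a_q:q\notin J)^2\prod_{q\in J}b_q^2\,,
\end{equation}
where $e_s$ is the elementary symmetric polynomial of degree $s$. A fraction
$l/m$ of the $\binom ml$ sets $J$ contain $1$, and each of these contributes
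$\binom{m-l}{k-l}^2Q^2v^{l-1}$ to the inner sum. Each of the others contributes
$\binom{m-l}{k-l}^2P_l^2v^l$, because a fraction $(k-l)/(m-l)$ of the monomials
of $e_{k-l}$ contain $a_1$. Since
$$
l!\,(k-l)!\binom ml\binom{m-l}{k-l}=\frac{m!}{(m-k)!}\,,
$$
multiplying \eqref{subsets} by $c$ gives Corollary~\ref{pair}. \qed

\section{The point case}

It remains to read off Theorem~\ref{point}. Put $u=r^2$. For $k=m$ all the
$P_l$ equal $P$, and Corollary~\ref{pair} becomes
\begin{equation}\label{sum}
\kappa_{mm}(r)=\frac1{m(1-v)^m}\sum_{l=0}^m
\Big[(m-l)P^2v^l+l\,Q^2v^{l-1}\Big]\,.
\end{equation}
By \eqref{PQ}, this says that
$$
m(1-v)^{m+2}\kappa_{mm}(r)
=\sum_{l=0}^mv^l\Big[(m-l)(1-v-uv)^2+l(1-v-u)^2\Big]\,.
$$
The coefficients of $1$, $u$ and $u^2$ on the right are
\begin{align*}
m(1-v)^2\sum_lv^l&=m(1-v)(1-v^{m+1})\,,\\
-2(1-v)\sum_lv^l\big[(m-l)v+l\big]
&=-2(1-v)(m+1)\sum_{l=1}^mv^l=(2m+2)(v^{m+1}-v)\,,\\
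\sum_lv^l\big[(m-l)v^2+l\big]&=v+(m+2)\sum_{l=2}^mv^l+v^{m+1}=D\,.
\end{align*}
This proves \eqref{closed}.

For \eqref{small} we use the symmetry $u\mapsto-u$, as is done in \cite{BSZ4}.
We have $P=P(u)=1-u/(e^u-1)$ and $Q=\sqrt v\,P(-u)$. Replacing $l$ by $m-l$ in
the terms of \eqref{sum} that contain $Q$, we obtain
$$
\kappa_{mm}(r)=\frac{h(u)+h(-u)}{m\,\big(2\sinh\frac u2\big)^m}\,,\qquad
h(u)=P(u)^2\sum_{l=0}^m(m-l)\,e^{(m/2-l)u}\,.
$$
Since $P(u)=\frac u2+O(u^2)$, the numerator, which is even and analytic near
$0$, equals $\frac14m(m+1)u^2+O(u^4)$. The denominator is $mu^m(1+O(u^2))$, and
\eqref{small} follows. \qed

\begin{rem}
A reader who wants only Theorem~\ref{point} can avoid fermions, because the
case $k=m$ of \eqref{subsets} has the following direct proof. Expand the four
determinants in $G=\E|\det\xi^1\det\xi^2|^2$ over permutations
$\lambda,\rho,\mu,\nu$. By \eqref{blocks}, different values of $q$ give
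independent variables, so \eqref{wick} with $s=2$ yields
$$
G=\sum_{\lambda,\rho,\mu,\nu}\sgn(\lambda\rho\mu\nu)\prod_q
\Big(a_q^2\,\de^{\lambda(q)}_{\mu(q)}\de^{\rho(q)}_{\nu(q)}
+b_q^2\,\de^{\lambda(q)}_{\nu(q)}\de^{\rho(q)}_{\mu(q)}\Big)\,.
$$
This is the sum evaluated by induction in \cite[\S4]{BSZ4}. Instead, first fix
the set $J$ of factors from which $b_q^2$ is taken. Then $(\mu,\nu)$ equals
$(\rho,\lambda)$ on $J$ and $(\lambda,\rho)$ off $J$, which forces
$\lambda(J)=\rho(J)$. So the quadruples that occur are exactly
$(\lambda,\lambda\sigma\tau,\lambda\sigma,\lambda\tau)$, where $\sigma$ permutes
$J$ and $\tau$ permutes its complement. There are $m!\,|J|!\,(m-|J|)!$ of them
and each has sign $+1$, as \eqref{subsets} asserts.
\end{rem}

\end{document}
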